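\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IG}{\mathrm{IG}}

\numberwithin{equation}{section}

\title{Inverse Gaussian and gamma moment varieties from a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henriksson, Seccia and Yu proved that the moment varieties of the inverse Gaussian and gamma distributions are Cohen--Macaulay, with prime ideals generated by maximal minors. We give an elementary proof that needs no theory of determinantal rings. Over a polynomial ring in three linear forms, the quotient by the minors has $N$ generators, while the parameterization supplies $N$ independent elements. Primality, the Cohen--Macaulay property, the degree and the Hilbert series all follow from this one comparison.
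\end{abstract}

\maketitle

\section{Introduction}

Consider a family of distributions on the real line whose moments $m_i(\theta)=\mathbb{E}(X^i)$ are rational functions of a parameter vector $\theta$. The \emph{method of moments} estimates $\theta$ by matching these functions with sample averages. The vectors $[m_0(\theta):\cdots:m_d(\theta)]$ that can be matched exactly have as their Zariski closure the \emph{moment variety} $\M_d\subseteq\PP^d$. A basic task in algebraic statistics is to find its equations.

\subsection*{Previous work on moment varieties}
Am\'endola, Faug\`ere and Sturmfels showed that the Gaussian moment variety is defined by the maximal minors of a $3\times d$ matrix \cite[Proposition~2]{AFS16}. Henriksson, Seccia and Yu obtained such a description for the inverse Gaussian and gamma distributions \cite[Theorems~3.1 and 4.1]{HSY24}, and their results were applied to mixtures in \cite{HRSY24}.

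The proof in \cite{HSY24}, which is the only one we know of, runs as follows. The minors are shown to have the expected codimension, so the quotient ring is Cohen--Macaulay by the theorem of Eagon and Northcott \cite{EN62}. Unmixedness and an analysis of two hyperplane sections then show that $m_0$ and $m_1$ are non-zero-divisors. Finally, the ring is shown to become a domain when they are inverted. The degrees and Hilbert series require further arguments.

\subsection*{Main contributions}
We reprove both theorems in full (Theorems~\ref{thm:IG} and \ref{thm:gamma}) by comparing two numbers. Let $A$ be the polynomial ring in three suitable linear forms. Modulo these forms, the leading terms of the minors show that the determinantal ring is generated by $N$ elements as an $A$-module. Here $N=(d-1)^2$ for the inverse Gaussian distribution and $N=\binom d2$ for the gamma distribution. The parameterization shows that the coordinate ring of $\M_d$, which is a quotient of the determinantal ring, has rank at least $N$ over $A$. Hence the two rings are equal and free over $A$.

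The Cohen--Macaulay property is thus a conclusion of the argument and is never used in it. The proof also gives explicit bases, from which the degrees, Hilbert series and Gr\"obner bases found in \cite{HSY24} can be read off (Corollaries~\ref{cor:IG} and \ref{cor:gamma}).

\subsection*{Commutative algebra techniques}
We use only linear algebra, polynomial division and Gauss's lemma. The three lemmas of \S\ref{sec:prelim} are versions of classical facts, and each is proved in a few lines. What is new is their application to these varieties, in particular the two rank computations and the change of coordinates in the gamma case.

The matrices, and the observation that their minors vanish on $\M_d$, come from \cite{HSY24}, following \cite{AFS16}. The closest precedent for our strategy is \cite[Theorem~3.1]{GKW20}, on local Dirac mixtures. There an upper bound from leading terms is also matched with a lower bound from the parameterization, though for a whole Hilbert series instead of a single rank.

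\subsection*{Outline of the paper}
After the preliminaries in \S\ref{sec:prelim}, we treat the inverse Gaussian distribution in \S\ref{sec:IG} and the gamma distribution in \S\ref{sec:gamma}. Other distributions are discussed in \S\ref{sec:future}.

\subsection*{Notation and conventions}
We fix $d\geq3$, and put $n=d-2$ and $S=\CC[m_0,\ldots,m_d]$. The ideal of $3\times3$ minors of a matrix $H$ is written $I_3(H)$. A projective variety is called Cohen--Macaulay when its homogeneous coordinate ring is.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moment varieties}
Introduce a scaling variable $s$. The homogeneous ideal $\I(\M_d)$ is the kernel of
\[
\varphi\colon S\to\CC(s,\theta),\qquad m_i\mapsto s\,m_i(\theta).
\]
It is therefore prime, and the fraction field of $S/\I(\M_d)$ is a subfield of $\CC(s,\theta)$.

\subsection{Background on commutative algebra}
Our first lemma is an elementary form of the multiplicity criterion for Cohen--Macaulay rings; compare \cite[Theorem~17.11]{Mat86}.

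\begin{lemma}\label{lem:count}
Let $J\subseteq P$ be homogeneous ideals of $S$ with $P$ prime. Let $A=\CC[\ell_1,\ell_2,\ell_3]\subseteq S$, where the $\ell_i$ are linearly independent linear forms. Suppose that
\begin{enumerate}
\item $S/(J+(\ell_1,\ell_2,\ell_3))$ is spanned over $\CC$ by homogeneous elements $b_1,\ldots,b_N\in S$, and
\item the fraction field of $S/P$ contains $N$ elements that are linearly independent over $A$.
\end{enumerate}
Then $J=P$, and $b_1,\ldots,b_N$ is an $A$-basis of $S/P$. In particular, $S/P$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
By (1) and induction on the degree, the $b_i$ generate $S/J$ over $A$. This gives surjections
\[
A^N\to S/J\to S/P.
\]
Clearing denominators in (2) shows that $S/P$ has rank at least $N$. The kernel of the composite is therefore a submodule of $A^N$ of rank zero, so it vanishes, and both maps are bijective. Being finite and free over $A$, the ring $S/P$ has dimension $3$ and has $\ell_1,\ell_2,\ell_3$ as a regular sequence.
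\end{proof}

To verify (1), we adapt the familiar description of the leading terms of minors of banded and Hankel matrices; see \cite[Chapter~2]{BV88} and \cite[\S2]{AFS16}.

\begin{definition}
A linear form in $\CC[x_1,\ldots,x_n]$ has \emph{type} $e\in\mathbb{Z}$ if it involves no $x_i$ with $i>e$, and it does involve $x_e$ in case $1\leq e\leq n$. Thus type $e\leq0$ means that the form is zero, and type $e>n$ is no condition. A \emph{staircase matrix} is a $3\times(n+2)$ matrix of linear forms whose $j$th column has types $j-2$, $j-1$, $j$ from top to bottom.
\end{definition}

We use the graded reverse lexicographic order with $x_1<\cdots<x_n$. It compares two monomials of equal degree by writing their indices in increasing order and comparing these lists lexicographically.

\begin{lemma}\label{lem:stair}
For $1\leq a\leq b\leq c\leq n$, the minor of a staircase matrix on columns $a$, $b+1$, $c+2$ has leading monomial $x_ax_bx_c$.
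\end{lemma}

\begin{proof}
The entries of the submatrix have types
\[
\begin{pmatrix} a-2&b-1&c\\ a-1&b&c+1\\ a&b+1&c+2\end{pmatrix}.
\]
The antidiagonal product has leading monomial $x_ax_bx_c$. Each of the other five products has a factor of type less than $a$, or two factors of types $a$ and $b-1$. Either way, all of its monomials are smaller than $x_ax_bx_c$.
\end{proof}

To verify (2), we use the textbook formula for the degree of a rational function.

\begin{lemma}\label{lem:degree}
Let $F$ be a field, let $f,g\in F[z]$ be nonzero and coprime with $N=\max(\deg f,\deg g)\geq1$, and put $\rho=f/g$. Then $\rho$ is transcendental over $F$, and $1,z,\ldots,z^{N-1}$ are linearly independent over $F(\rho)$.
\end{lemma}

\begin{proof}
Since $\rho\notin F$, the polynomial $f(Z)-\rho\,g(Z)$ has degree $N$. It vanishes at $z$, so $\rho$ cannot be algebraic over $F$. It is irreducible in $F[\rho,Z]$, being linear in $\rho$ with coprime coefficients. By Gauss's lemma it is irreducible over $F(\rho)$, so $z$ has degree $N$ over that field.
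\end{proof}

\section{Inverse Gaussian moment varieties}\label{sec:IG}

The inverse Gaussian distribution with mean $\mu$ and shape $\lambda$ has moments
\[
m_0=1,\qquad m_1=\mu,\qquad m_i=(2i-3)\tfrac{\mu^2}{\lambda}\,m_{i-1}+\mu^2m_{i-2}\quad(i\geq2).
\]
In the parameters $\mu$ and $z=\mu/\lambda$, this says that $\varphi(m_i)=s\mu^ip_i(z)$, where
\begin{equation}\label{eq:bessel}
p_0=p_1=1,\qquad p_i=(2i-3)\,z\,p_{i-1}+p_{i-2}.
\end{equation}
These are the Bessel polynomials, as noted in \cite[\S3]{HRSY24}. By induction from \eqref{eq:bessel}, for $i\geq1$ the polynomial $p_i$ has degree $i-1$ and is coprime to $p_{i-1}$.

\begin{theorem}[{\cite[Theorem~3.1]{HSY24}}]\label{thm:IG}
For $d\geq3$, the variety $\M_d^\IG$ is Cohen--Macaulay, and its homogeneous prime ideal is generated by the maximal minors of
\[
H_d^\IG=\begin{pmatrix}
m_0^2&m_0&m_1&m_2&\cdots&m_{d-2}\\
0&m_1&3m_2&5m_3&\cdots&(2d-3)m_{d-1}\\
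m_1^2&m_2&m_3&m_4&\cdots&m_d
\end{pmatrix}.
\]
Of these minors, $\binom{d-1}{3}$ are cubics and $\binom{d-1}{2}$ are quartics.
\end{theorem}

\begin{proof}
The vector $(\mu^2,\mu z,-1)$ annihilates every column of $\varphi(H_d^\IG)$, so $J=I_3(H_d^\IG)$ lies in $P=\I(\M_d^\IG)$. We check the two conditions of Lemma~\ref{lem:count} for
\[
A=\CC[m_0,m_{d-1},m_d],\qquad N=(d-1)^2.
\]

\emph{Generators.} Set $m_0=m_{d-1}=m_d=0$. Then $H_d^\IG$ becomes a staircase matrix in $m_1,\ldots,m_n$ with its first column multiplied by $m_1$. By Lemma~\ref{lem:stair}, the leading monomials of its minors are the $\binom{d-1}{3}$ cubic monomials not divisible by $m_1$ and the $\binom{d-1}{2}$ quartic monomials divisible by $m_1^2$. Every quartic monomial is a multiple of one of these. By polynomial division, $S/(J+(m_0,m_{d-1},m_d))$ is therefore spanned by
\begin{equation}\label{eq:basis}
1,\qquad m_a,\qquad m_am_b,\qquad m_1m_am_b\qquad(1\leq a\leq b\leq n).
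\end{equation}
These are $1+n+2\binom{n+1}{2}=(n+1)^2=N$ monomials.

\emph{Independent elements.} Put $u=\mu\,p_d/p_{d-1}$ and $\rho=p_{d-1}^{\,d}/p_d^{\,d-1}$. Then $\CC(s,\mu,z)=\CC(s,u,z)$, and
\[
\varphi(m_0)=s,\qquad \varphi(m_{d-1})=su^{d-1}\rho,\qquad \varphi(m_d)=su^d\rho.
\]
The numerator and denominator of $\rho$ are coprime, of degrees $d(d-2)=N-1$ and $(d-1)^2=N$. Apply Lemma~\ref{lem:degree} with $F=\CC(s,u)$. It shows that $s,u,\rho$ are algebraically independent, so $\varphi$ embeds $A$ in $F(\rho)$. It then shows that $1,z,\ldots,z^{N-1}$ are linearly independent over $A$. These elements lie in the fraction field of $S/P$, because $\varphi(m_0m_2)/\varphi(m_1^2)=1+z$.
\end{proof}

A term order on $S$ is called \emph{antidiagonal} if the leading term of each maximal minor is its antidiagonal product.

\begin{corollary}\label{cor:IG}
The surface $\M_d^\IG$ has degree $(d-1)^2$ and Hilbert series
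\[
\frac{1+(d-2)t+\binom{d-1}{2}t^2+\binom{d-1}{2}t^3}{(1-t)^3}.
\]
The maximal minors of $H_d^\IG$ are a Gr\"obner basis for every antidiagonal term order.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:count}, the list \eqref{eq:basis} is an $A$-basis of $S/P$, which gives the series and the degree. The monomials divisible by no antidiagonal product are the products of a monomial in $A$ with one from \eqref{eq:basis}. They are linearly independent modulo $P$, which is the Gr\"obner basis property.
\end{proof}

\begin{example}
For $d=3$, the list \eqref{eq:basis} is $1,m_1,m_1^2,m_1^3$, and the only minor is, up to sign,
\[
m_1^4-3m_0m_2m_1^2-m_0^2m_3m_1+3m_0^2m_2^2.
\]
The four generators are matched by the degree $4$ of $\rho=(1+z)^3/(1+3z+3z^2)^2$.
\end{example}

\section{Gamma moment varieties}\label{sec:gamma}

For the gamma distribution with shape $k$ and scale $\theta$, the parameterization is
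\[
\varphi(m_i)=s\,\theta^i\,k(k+1)\cdots(k+i-1).
\]

\begin{theorem}[{\cite[Theorem~4.1]{HSY24}}]\label{thm:gamma}
For $d\geq3$, the variety $\M_d^\Gamma$ is Cohen--Macaulay, and its homogeneous prime ideal is generated by the $\binom d3$ cubic maximal minors of
\[
H_d^\Gamma=\begin{pmatrix}
0&m_1&2m_2&\cdots&(d-1)m_{d-1}\\
m_0&m_1&m_2&\cdots&m_{d-1}\\
m_1&m_2&m_3&\cdots&m_d
\end{pmatrix}.
\]
\end{theorem}

\begin{proof}
The columns are $C_i=(im_i,\,m_i,\,m_{i+1})^\top$ for $0\leq i\leq d-1$. The vector $(\theta,k\theta,-1)$ annihilates every $\varphi(C_i)$, so $J=I_3(H_d^\Gamma)$ lies in $P=\I(\M_d^\Gamma)$. Put $x_r=\sum_{i=1}^{d-1}i^{\,r}m_i$ for $r\geq0$. We check the two conditions of Lemma~\ref{lem:count} for
\[
A=\CC[m_0,x_0,m_d],\qquad N=\tbinom d2.
\]

\emph{Generators.} Set $m_0=x_0=m_d=0$. Since Vandermonde matrices are invertible, this turns $S$ into the polynomial ring $\CC[x_1,\ldots,x_n]$. For $1\leq j\leq d$, and with $0^0=1$, we have in this ring
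\[
\sum_{i=0}^{d-1}i^{\,j-1}C_i=\Bigl(x_j,\;\;x_{j-1},\;\;\sum_{i=1}^{d-1}(i-1)^{j-1}m_i\Bigr)^{\!\top}.
\]
By the binomial theorem, the last entry is $x_{j-1}-(j-1)x_{j-2}+\cdots$, where the omitted terms have lower index. Form the matrix with these $d$ columns, subtract the second row from the third, and reverse the order of the rows. The result is a staircase matrix whose maximal minors lie in the image of $J$. By Lemma~\ref{lem:stair}, every cubic monomial is the leading monomial of one of them. So $S/(J+(m_0,x_0,m_d))$ is spanned by the $\binom{n+2}{2}=N$ monomials of degree at most $2$ in $x_1,\ldots,x_n$.

\emph{Independent elements.} We claim that the $N$ products $m_am_b$ with $1\leq a\leq b\leq d-1$ are linearly independent over $A$ in $S/P$. Suppose that
\[
\sum_{a\leq b}\varphi(f_{ab}\,m_am_b)=0
\]
with $f_{ab}=f_{ab}(m_0,x_0,m_d)\in A$ not all zero. After cancelling a power of $\varphi(m_d)$, we may assume that some $f_{ab}$ is not divisible by $m_d$. Let $j$ be the least second index of such a coefficient, and substitute $k=-j$.

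The substitution sends $\varphi(m_i)$ to $c_is\theta^i$ with $c_i\neq0$ for $i\leq j$, and to $0$ for $i>j$. So it sends $\varphi(x_0)$ to $sq$, where $q\in\CC[\theta]$ has degree $j$. The terms with $b>j$ vanish because of the factor $m_b$, and those with $b<j$ vanish because they are divisible by $m_d$. Dividing what remains by $c_js^2\theta^{j+1}$ gives
\[
\sum_{a=1}^{j}c_a\,f_{aj}(s,sq,0)\,\theta^{a-1}=0.
\]
By Lemma~\ref{lem:degree} with $F=\CC(s)$ and $\rho=q$, every $f_{aj}(s,sq,0)$ is zero. Since $s$ and $sq$ are algebraically independent, every $f_{aj}$ is divisible by $m_d$. This contradicts the choice of $j$.
\end{proof}

\begin{corollary}\label{cor:gamma}
The surface $\M_d^\Gamma$ has degree $\binom d2$ and Hilbert series
\[
\frac{1+(d-2)t+\binom{d-1}{2}t^2}{(1-t)^3}.
\]
The maximal minors of $H_d^\Gamma$ are a Gr\"obner basis for every antidiagonal term order.
\end{corollary}

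\begin{proof}
The monomials of degree at most $2$ in $x_1,\ldots,x_n$ form an $A$-basis of $S/P$, which gives the series and the degree. Let $L$ be the ideal generated by the antidiagonal products, that is, by the $m_am_bm_c$ with $1\leq a\leq b<c\leq d-1$. In each degree $e\geq2$, the monomials in $m_1,\ldots,m_{d-1}$ outside $L$ are the $\binom d2$ monomials $m_am_b^{e-1}$ with $a\leq b$. Hence $S/L$ has Hilbert series
\[
\frac{1}{(1-t)^2}\left(1+(d-1)t+\binom d2\frac{t^2}{1-t}\right).
\]
This equals the series of $S/P$, so $L$ is the whole initial ideal of $P$.
\end{proof}

\section{Future directions}\label{sec:future}

The rank count is not tied to these two distributions. For instance, it also recovers the Gaussian result \cite[Proposition~2]{AFS16}.

\begin{example}
The Gaussian matrix has columns $((j-1)m_{j-2},\,m_{j-1},\,m_j)^\top$ for $1\leq j\leq d$, whose images under $\varphi$ are annihilated by $(\sigma^2,\mu,-1)$. It is a staircase matrix modulo $m_0,m_{d-1},m_d$, which gives $\binom d2$ generators. With $z=\sigma^2/\mu^2$, we have $\varphi(m_i)=s\mu^ip_i(z)$, where now $p_0=p_1=1$ and $p_i=p_{i-1}+(i-1)zp_{i-2}$. These polynomials have constant term $1$ and degree $\lfloor i/2\rfloor$, and consecutive ones are coprime. The second half of the proof of Theorem~\ref{thm:IG} therefore gives
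\[
\max\bigl(d\lfloor (d-1)/2\rfloor,\;(d-1)\lfloor d/2\rfloor\bigr)=\tbinom d2
\]
independent elements, and Lemma~\ref{lem:count} applies.
\end{example}

Moments of the form $\mu^ip_i(z)$ arise in any family with a scale parameter $\mu$ and one shape parameter $z$. This suggests the following case of the question, raised in \cite{HSY24}, of which moment varieties are Cohen--Macaulay.

\begin{problem}
For which sequences of polynomials $p_0,p_1,\ldots$ is the algebra $\CC[\,s\mu^ip_i(z):0\leq i\leq d\,]$ Cohen--Macaulay for every $d$?
\end{problem}

\end{document}
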